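\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cU}{\mathcal U}
\newcommand{\pr}{\mathbf P}
\newcommand{\E}{\mathbf E}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}

\begin{document}
\title[A short proof of the expansion for first passage times]
{A short proof of the expansion for first passage times of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_x$ be the first time at which a centred random walk started at $x\ge0$ is non-positive. Denisov, Tarasov and Wachtel obtained an asymptotic expansion of $\mathbf P(\tau_x>n)$, uniform in $x$, for walks with finitely many moments. We derive it from Spitzer's identity and Wiener's lemma by means of one division of polynomials and one contour integral. The proof needs neither Edgeworth expansions nor local probabilities of conditioned walks, and it removes the logarithmic factor from the remainder.
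\end{abstract}

\maketitle

\section{Introduction.}
Let $X_1,X_2,\ldots$ be independent and identically distributed, with $\E X_1=0$ and $\sigma^2:=\E X_1^2\in(0,\infty)$. Put $S_0=0$, $S_n=X_1+\ldots+X_n$ and
$$
\tau_x:=\inf\{n\ge1:x+S_n\le0\},\quad x\ge0.
$$
For fixed $x$ the probability $\pr(\tau_x>n)$ is asymptotic to a positive multiple of $n^{-1/2}$; see Doney~\cite{Doney} for versions that are uniform in $x$. The terms of higher order were found by Denisov, Tarasov and Wachtel~\cite{DTW}. The aim of this note is to give a short proof of their main theorem.

We start from the maximum $M_n:=\max_{0\le k\le n}(-S_k)$, which satisfies $\{\tau_x>n\}=\{M_n<x\}$ for $x>0$. Spitzer's identity~\cite{Spitzer}, valid for every random walk, states that
\begin{equation}\label{eq:spitzer}
\sum_{n=0}^\infty s^n\E e^{itM_n}
=\exp\left\{\sum_{n=1}^\infty\frac{s^n}{n}\E e^{it\max(-S_n,0)}\right\},
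\quad |s|<1,\ t\in\R.
\end{equation}
When $X_1$ has exponential moments, the singularity of this function at $s=1$ is governed by the two small roots $z$ of $s\E e^{zX_1}=1$. With finitely many moments this equation is not available. We use instead the roots of an equation in which the law of the increments is replaced by a Taylor polynomial, and we estimate the resulting error in total variation.

Throughout, one of the following conditions is assumed:
\begin{itemize}
\item[(L)] $X_1$ is integer-valued with maximal span $1$;
\item[(A)] the law of $X_1$ has a density, which may be unbounded.
\end{itemize}
As in \cite{DTW}, the expansion is written in terms of
$$
a_n^{(j)}:=[s^n](1-s)^{j-3/2},\quad j\ge1,
$$
where $[s^n]$ extracts the coefficient of $s^n$. The letter $C$ denotes constants that depend only on $r$ and on the law of $X_1$.

\begin{theorem}\label{thm:main}
Let \textup{(L)} or \textup{(A)} hold and let $\E|X_1|^{r+3}<\infty$ for an integer $r\ge0$. Put $J=\lfloor r/2\rfloor+1$. There are functions $V_1,\ldots,V_J$ with $|V_j(x)|\le C(1+x)^{2j-1}$ such that, for all $x\ge0$ and $n\ge1$,
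\begin{equation}\label{eq:main}
\pr(\tau_x>n)=\sum_{j=1}^{J}V_j(x)a_n^{(j)}+h_n(x),
\qquad
|h_n(x)|\le C\frac{(1+x)^{r+2}}{n^{(r+2)/2}}.
\end{equation}
The remainder also satisfies
\begin{equation}\label{eq:main2}
|h_n(x)|\le C\left(\frac{1+x}{n^{(r+2)/2}}+\frac{(1+x)^{2J+1}}{n^{J+1/2}}\right).
\end{equation}
\end{theorem}

The expansion \eqref{eq:main} is that of \cite[Theorem~4]{DTW}; all our references to that paper are to the version of January 2024. There $r\ge2$, and the proof in \cite[Section~7.2]{DTW} arrives at the bound in \eqref{eq:main} multiplied by $\log^{\lfloor (r+1)/2\rfloor}n$. Two points in the printed statement need a comment.

\begin{remark}
(a) The remainder in \cite[Theorem~4]{DTW} is printed as
$$
O\big((1+x)^{r-2}n^{-(r-1)/2}\log^{\lfloor (r+1)/2\rfloor}n\big).
$$
This follows from \eqref{eq:main} when $1+x\le n^{3/8}$. It cannot hold uniformly in $x\ge0$, whatever the functions $V_j$, so the exponents have to be read as in the proof given there. To see this, fix $y>0$, take $n=\lfloor x^2/y^2\rfloor$ and let $x\to\infty$. The printed remainder tends to zero, and $x^{2j-1}a_n^{(j)}\to y^{2j-1}/\Gamma(3/2-j)$. By the invariance principle, $\pr(\tau_x>n)\to\pr(\sigma|Z|<y)$ with $Z$ standard normal. Using $J$ distinct values of $y$ and inverting a Vandermonde matrix, we find that each $x^{1-2j}V_j(x)$ converges. Hence $\pr(\sigma|Z|<y)$ is a polynomial in $y>0$. This is impossible for a bounded non-constant function.

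(b) The word ``lattice'' in that theorem stands for (L), as in \cite[Theorem~3 and Section~6.1]{DTW}, on which its proof rests. Periodic walks must be excluded. For the simple symmetric walk $\pr(\tau_1=n)$ vanishes for even $n$, whereas \eqref{eq:main} with $r\ge2$ would make it asymptotic to a positive multiple of $n^{-3/2}$.
\end{remark}

The last step of our proof also recovers the polyharmonicity of the coefficients, which is part of \cite[Theorem~5]{DTW}. Write $Pf(x)=\E[f(x+X_1);\,x+X_1>0]$ and $V_0=0$.

\begin{corollary}\label{cor:poly}
For $1\le j\le J$ one has $(P-I)V_j=PV_{j-1}$, and hence $(P-I)^jV_j=0$.
\end{corollary}

The argument of \cite{DTW} begins with Edgeworth expansions and develops a calculus for generating functions whose coefficients have a prescribed decay. It then expands the local probabilities $\pr(S_n=y,\tau_0>n)$ by induction and finally decomposes the path at its minimum. The later expansions of local probabilities in \cite{DTW2} and in Tarasov~\cite{Tarasov} build on that work. For $x$ of order $\sqrt n$, expansions of the distribution of the maximum under moment assumptions go back to Nagaev~\cite{Nagaev}.

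Our method is closest to that of Borovkov~\cite{Borovkov}, who separated the two small roots from the Wiener--Hopf factors under exponential moments. Under assumptions of this kind the square-root singularity of the factors was also used by Lalley~\cite{Lalley} and by Essifi and Peign\'e~\cite{EP}, and for bounded jumps by Banderier and Flajolet~\cite{BF}. Several other ingredients are borrowed. Factorising by projecting a logarithm in the Wiener algebra is classical, see Krein~\cite{Krein}. Division by $e^{it}-1$ or by $it/(1-it)$ is a standard device in the Banach algebra approach to renewal theory, see \cite{Frenk,Sgibnev}. The sector property of centred characteristic functions, used in Lemma~\ref{lem:sector}, is familiar from the theory of Ritt operators \cite{Cuny,Dungey}. Coefficients are extracted by the method of Flajolet and Odlyzko~\cite{FO}. What we add is Proposition~\ref{prop:factor}, which makes the separation of roots work with only $r+3$ moments.

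\vspace{6pt}
\textbf{Organisation of the paper.} Section~\ref{sec:coef} contains the coefficient estimates, and Section~\ref{sec:algebra} describes the algebra in which we compute. In Section~\ref{sec:factor} we continue \eqref{eq:spitzer} beyond the unit disc and state Proposition~\ref{prop:factor}. Theorem~\ref{thm:main} and Corollary~\ref{cor:poly} are deduced in Section~\ref{sec:tau}. The proposition is proved in Section~\ref{sec:proof}.

\section{Some properties of Taylor coefficients}\label{sec:coef}
The definition of $a_n^{(j)}$ and Stirling's formula give
\begin{equation}\label{eq:a}
a_{n-1}^{(j)}=a_n^{(j)}-a_n^{(j+1)},\qquad
a_n^{(j)}\sim\frac{n^{1/2-j}}{\Gamma(3/2-j)}.
\end{equation}
For $\eta\in(0,1/2]$, to be fixed in Lemma~\ref{lem:sector}, let
$$
\Delta:=\{s\ne1:\ |s|\le1+\eta,\ |\arg(s-1)|\ge\pi/4\}.
$$
This set contains the open unit disc. The next lemma is the transfer estimate of \cite{FO}. We include the proof because the dependence on $A$ and $B$ matters.

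\begin{lemma}\label{lem:transfer}
Let $H$ be holomorphic on an open set containing $\Delta$. Suppose that $|H(s)|\le A|1-s|^{a}+B|1-s|^{b}$ on $\Delta$, where $A,B,a,b\ge0$. Then
$$
|[s^n]H(s)|\le C_{a,b,\eta}\big(An^{-a-1}+Bn^{-b-1}\big),\quad n\ge1.
$$
\end{lemma}
\begin{proof}
Since $H$ is bounded on $\Delta$, Cauchy's formula gives
$$
[s^n]H(s)=\frac1{2\pi i}\int_{\partial\Delta}H(s)s^{-n-1}\,ds.
$$
The circular arc contributes $O((A+B)(1+\eta)^{-n})$. On the two segments $s=1+ue^{\pm i\pi/4}$ we have $u\le1$ and $|s|\ge1+u/\sqrt2\ge e^{u/2}$. They therefore contribute at most $\int_0^\infty(Au^a+Bu^b)e^{-nu/2}du$.
\end{proof}

\section{The Wiener algebra of measures}\label{sec:algebra}
In case (L) let $\cW$ consist of the finite complex measures on $\Z$. In case (A) let it consist of the measures $z\delta_0+f(y)dy$ with $z\in\mathbb C$ and $f\in L^1(\R)$. With convolution as product and total variation as norm, $\cW$ is a commutative Banach algebra. We identify a number $z$ with $z\delta_0$.

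The transform $\widehat\nu(t)=\int e^{ity}\nu(dy)$ determines $\nu\in\cW$. It is a continuous function on the compact connected space $\T$, where $\T=\R/2\pi\Z$ in case (L) and $\T=\R\cup\{\infty\}$ in case (A). We use \emph{Wiener's lemma} (see \cite{GRS}): if $\widehat\nu$ has no zero on $\T$, then $\nu$ is invertible in $\cW$.

The law $\mu$ of $-X_1$ belongs to $\cW$, and
\begin{equation}\label{eq:mu}
|\widehat\mu(t)|<1\ \text{ on }\T\setminus\{0\},\qquad
1-\widehat\mu(t)\sim\sigma^2t^2/2\ \text{ as }t\to0.
\end{equation}
Let $\rho=(\delta_0+\delta_1)/2$ in case (L), and let $\rho$ be the exponential law with mean one in case (A). Put $\xi:=\rho-1$, and let $\widetilde\xi$ be the image of $\xi$ under $y\mapsto-y$. Then
$$
\widehat\xi(t)=\frac{e^{it}-1}{2}\ \text{ in case (L)},\qquad
\widehat\xi(t)=\frac{it}{1-it}\ \text{ in case (A)}.
$$
In both cases $\widehat\xi$ vanishes only at $0$, and $|1+2\widehat\xi|=1$. Hence $(1+2\xi)(1+2\widetilde\xi)=1$, that is,
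\begin{equation}\label{eq:reflect}
(1+2\xi)\widetilde\xi=-\xi.
\end{equation}
If $\Re z>0$, then $(z-\xi)^{-1}=\sum_{k\ge0}(1+z)^{-k-1}\rho^k$, so that
\begin{equation}\label{eq:resolvent}
\|(z-\widetilde\xi)^{-1}\|=\|(z-\xi)^{-1}\|\le\frac1{\Re z}.
\end{equation}

The moments of $X_1$ give a Taylor formula in powers of $\xi$.

\begin{lemma}\label{lem:taylor}
If $\E|X_1|^m<\infty$ for an integer $m\ge3$, then $\mu=p(\xi)+\xi^mR$, where $R\in\cW$ and $p(u)=1+c^2u^2+\ldots$ is a polynomial with $c>0$.
\end{lemma}
\begin{proof}
Let $\nu\in\cW$ satisfy $\int|y|^k|\nu|(dy)<\infty$ for an integer $k\ge1$. Let $T$ be the measure whose density, with respect to counting measure in case (L) and Lebesgue measure in case (A), is $\nu((y,\infty))$ for $y\ge0$ and $-\nu((-\infty,y])$ for $y<0$. By Fubini's theorem, $T$ belongs to $\cW$ and has a finite absolute moment of order $k-1$. Moreover, $\widehat\nu(t)-\widehat\nu(0)$ equals $(e^{it}-1)\widehat T(t)$ in case (L) and $it\widehat T(t)$ in case (A). Thus
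$$
\nu=\widehat\nu(0)+\xi\nu_1,
$$
with $\nu_1=2T$ and $\nu_1=T-\nu+\widehat\nu(0)$ respectively. In both cases $\nu_1\in\cW$ has a finite absolute moment of order $k-1$.

Applying this step $m$ times, starting from $\mu$, we get $\mu=p(\xi)+\xi^mR$ with a polynomial $p$. As $t\to0$ we have $\widehat\xi(t)\sim ibt$, where $b>0$ is the mean of $\rho$. Comparison with \eqref{eq:mu} gives $p(0)=1$, $p'(0)=0$ and $p''(0)=\sigma^2/b^2$.
\end{proof}

Let $\cU$ be the open set of those $\nu\in\cW$ for which $\widehat\nu$ takes no value in $(-\infty,0]$. By Wiener's lemma we may define
$$
\log\nu:=\int_0^1(\nu-1)(1-u+u\nu)^{-1}du\in\cW,\quad\nu\in\cU.
$$
Its transform is the principal logarithm of $\widehat\nu$. Finally, put
$$
\Pi\nu:=\nu|_{(0,\infty)}-\nu((0,\infty))\delta_0\quad(\nu\in\cW),\qquad
\Psi(\nu):=\exp(-\Pi\log\nu)\quad(\nu\in\cU).
$$
The operator $\Pi$ is linear and bounded, and every $\Psi(\nu)$ is concentrated on $[0,\infty)$.

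\begin{lemma}\label{lem:Psi}
The map $\Psi$ has the following properties.
\begin{itemize}
\item[(i)] It is locally Lipschitz and preserves holomorphic dependence on a complex parameter.
\item[(ii)] If $\nu_1,\ldots,\nu_k$ and their product lie in $\cU$, then $\Psi(\nu_1\cdots\nu_k)=\Psi(\nu_1)\cdots\Psi(\nu_k)$.
\item[(iii)] If $\Re z>0$, then $z-\xi$ and $z-\widetilde\xi$ lie in $\cU$, and
$$
\Psi(z-\xi)=z(z-\xi)^{-1},\qquad \Psi(z-\widetilde\xi)=1.
$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) Near any $\nu_0\in\cU$ the Neumann series expands $(1-u+u\nu)^{-1}$ in powers of $\nu-\nu_0$, uniformly in $u\in[0,1]$. So $\log$, like $\exp$, is locally a norm convergent power series. Both assertions follow.

(ii) The transform of $\log(\nu_1\cdots\nu_k)-\sum_j\log\nu_j$ is continuous and takes values in $2\pi i\Z$. It is therefore constant, and $\Pi$ annihilates constants.

(iii) The transforms of $z-\xi$ and $z-\widetilde\xi$ have positive real part. The measure
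$$
\log(z-\xi)=\log(1+z)-\sum_{k\ge1}\frac{\rho^k}{k(1+z)^k}
$$
is concentrated on $[0,\infty)$ and has total mass $\log z$. Hence $\Pi\log(z-\xi)=\log(z-\xi)-\log z$. Its reflection $\log(z-\widetilde\xi)$ is concentrated on $(-\infty,0]$ and is annihilated by $\Pi$.
\end{proof}

\section{Expansion for the Wiener--Hopf factor}\label{sec:factor}
Put $\Phi(s):=\Psi(1-s\mu)$. This function is holomorphic on the open set $\{s:1-s\mu\in\cU\}$. For $|s|<1$ we have $-\log(1-s\mu)=\sum_{n\ge1}s^n\mu^n/n$, and $1+\Pi(\mu^n)$ is the law of $\max(-S_n,0)$. Thus \eqref{eq:spitzer} says that $\Phi(s)=(1-s)\sum_{n\ge0} s^n\pr(M_n\in\cdot)$. In particular,
\begin{equation}\label{eq:gf}
\sum_{n=0}^\infty s^n\pr(\tau_x>n)=\frac{\Phi(s)([0,x))}{1-s},\quad x>0,\ |s|<1.
\end{equation}

\begin{lemma}\label{lem:sector}
If $\eta$ is small enough, then $1-s\mu\in\cU$ for all $s\in\Delta$.
\end{lemma}
\begin{proof}
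Otherwise there are $t_k\in\T$ and $s_k\ne1$ with $|s_k|\le1+1/k$, $|\arg(s_k-1)|\ge\pi/4$ and $s_k\widehat\mu(t_k)\in[1,\infty)$. Then $s_k\widehat\mu(t_k)\to1$ and $|\widehat\mu(t_k)|\to1$. By the first part of \eqref{eq:mu}, $t_k\to0$, and so $s_k\to1$. By the second part, for large $k$ both summands in
$$
s_k-1=s_k\big(1-\widehat\mu(t_k)\big)+\big(s_k\widehat\mu(t_k)-1\big)
$$
lie in the convex cone $\{0\}\cup\{z:|\arg z|<\pi/4\}$. Hence so does $s_k-1$, which is a contradiction.
\end{proof}

Fix such an $\eta$. For $s\in\Delta$ we write $w=\sqrt{1-s}$, with the principal branch, so that $|\arg w|\le3\pi/8$.

\begin{proposition}\label{prop:factor}
Let the assumptions of Theorem~\ref{thm:main} hold. There are a complex-valued function $\alpha$ with $\alpha(0)=0$ and a $\cW$-valued function $K$, both holomorphic in a disc around $0$, with the following property. For all $s\in\Delta$ close enough to $1$ one has $\Re\alpha(w)\ge|w|/C$ and
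\begin{equation}\label{eq:factor}
\Phi(s)=\alpha(w)\big(\alpha(w)-\xi\big)^{-1}\big(K(w)+L(w)\big),
\qquad\|L(w)\|\le C|w|^{r+1}.
\end{equation}
The measures $K(w)$ and $L(w)$ are concentrated on $[0,\infty)$.
\end{proposition}

By \eqref{eq:resolvent} and \eqref{eq:factor}, $\Phi$ is bounded on the part of $\Delta$ near $1$. On the rest of $\Delta$ it is bounded by compactness. Thus
\begin{equation}\label{eq:bounded}
\|\Phi(s)\|\le C,\quad s\in\Delta.
\end{equation}

\section{Asymptotic expansions for $\tau_x$}\label{sec:tau}
\subsection{Proof of Theorem~\ref{thm:main} for $x>0$}
Let $\Re z>0$. Comparing transforms, we see that $z(z-\xi)^{-1}$ equals $\sum_{y\ge0}2z(1+2z)^{-y-1}\delta_y$ in case (L). In case (A) it equals $\theta\delta_0+(1-\theta)\theta e^{-\theta y}\mathbf 1_{\{y>0\}}dy$ with $\theta=z/(1+z)$. So for $y>0$ it gives to $[0,y)$ the mass
$$
F(z,y):=
\begin{cases}
1-(1+2z)^{-\lceil y\rceil}&\text{in case (L)},\\
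1-(1+z)^{-1}e^{-yz/(1+z)}&\text{in case (A)}.
\end{cases}
$$
These expressions are holomorphic in $|z|<1/2$ and vanish at $z=0$. For $0<y\le x$ and $|z|\le\frac1{4(1+x)}$ their modulus is at most $3$. In this range the Schwarz lemma gives
\begin{equation}\label{eq:F}
|F(z,y)|\le12(1+x)|z|\le3.
\end{equation}

Choose $\varepsilon>0$, independent of $x$, so small that for $|w|\le2\varepsilon$ the conclusions of Proposition~\ref{prop:factor} hold and $|\alpha(w)|\le|w|/(8\varepsilon)$. Then the function
$$
f_x(w):=\int_{[0,x)}F(\alpha(w),x-y)\,K(w)(dy)
$$
is holomorphic in the disc $|w|<2\varepsilon/(1+x)$, as one sees by expanding $K$ in its power series. By \eqref{eq:F} it is bounded there by $C$, and $f_x(0)=0$. Cauchy's inequalities yield
\begin{equation}\label{eq:cauchy}
f_x(w)=\sum_{\ell=1}^\infty v_\ell(x)w^\ell,\qquad
|v_\ell(x)|\le C\left(\frac{1+x}{2\varepsilon}\right)^{\ell}.
\end{equation}
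We set $V_j:=v_{2j-1}$. These functions satisfy the bounds stated in the theorem.

Let $k\in\{2J,2J+1\}$. We claim that, for all $s\in\Delta$ and $x>0$,
\begin{equation}\label{eq:uniform}
\Big|\Phi(s)([0,x))-\sum_{\ell=1}^{k-1}v_\ell(x)w^\ell\Big|
\le C(1+x)^k|w|^k+C(1+x)|w|^{r+2}.
\end{equation}
Suppose first that $(1+x)|w|\le\varepsilon$. By \eqref{eq:factor} and \eqref{eq:F},
$$
\big|\Phi(s)([0,x))-f_x(w)\big|\le12(1+x)|\alpha(w)|\,\|L(w)\|\le C(1+x)|w|^{r+2}.
$$
The terms with $\ell\ge k$ in \eqref{eq:cauchy} add up to at most $C(1+x)^k|w|^k$ in modulus, so \eqref{eq:uniform} holds. Suppose next that $(1+x)|w|>\varepsilon$. Then \eqref{eq:bounded} and \eqref{eq:cauchy} show that each of the $k$ terms on the left of \eqref{eq:uniform} is at most $C(1+x)^k|w|^k$ in modulus. This proves the claim.

Now divide \eqref{eq:uniform} by $|w|^2=|1-s|$ and apply Lemma~\ref{lem:transfer}, with $a=k/2-1$ and $b=r/2$, to
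$$
H(s)=\frac{\Phi(s)([0,x))}{1-s}-\sum_{\ell=1}^{k-1}v_\ell(x)(1-s)^{\ell/2-1}.
$$
The summands with even $\ell$ are polynomials in $s$ of degree less than $J$. Those with odd $\ell$ are $V_j(x)(1-s)^{j-3/2}$, $1\le j\le J$. By \eqref{eq:gf} we thus have $[s^n]H(s)=h_n(x)$ for $n\ge J$, and the lemma gives
$$
|h_n(x)|\le C\frac{(1+x)^k}{n^{k/2}}+C\frac{1+x}{n^{(r+2)/2}}.
$$
For $1\le n<J$ this holds as well, because $|h_n(x)|\le C(1+x)^{2J-1}$. Since $r+2\in\{2J,2J+1\}$, we may take $k=r+2$, which gives \eqref{eq:main}. Taking $k=2J+1$ gives \eqref{eq:main2}.

\subsection{The case $x=0$ and polyharmonicity of coefficients}
For fixed $x>0$ we have $h_n(x)=o(|a_n^{(J)}|)$ by \eqref{eq:a}. Hence the expansion determines $V_1(x),\ldots,V_J(x)$ successively as limits. In particular, these are Borel functions on $(0,\infty)$.

Fix $x\ge0$, condition on $X_1$, and apply \eqref{eq:main} at the point $x+X_1$ on the event $\{x+X_1>0\}$. Since $\E|X_1|^{r+2}<\infty$, we obtain
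\begin{align*}
\pr(\tau_x>n)
&=\sum_{j=1}^JPV_j(x)a_{n-1}^{(j)}+O(n^{-(r+2)/2})\\
&=\sum_{j=1}^J\big(PV_j(x)-PV_{j-1}(x)\big)a_n^{(j)}+O(n^{-(r+2)/2}).
\end{align*}
The second line uses \eqref{eq:a} and $2J+1\ge r+2$. For $x=0$ this is the remaining case of Theorem~\ref{thm:main}, with $V_j(0):=PV_j(0)-PV_{j-1}(0)$. For $x>0$, uniqueness of the coefficients gives $V_j(x)=PV_j(x)-PV_{j-1}(x)$. As $P$ preserves the class of Borel functions bounded by a multiple of $(1+x)^{r+1}$, we may iterate this relation to get $(P-I)^jV_j=P^jV_0=0$. This proves Corollary~\ref{cor:poly}.\qed

\section{Proof of Proposition~\ref{prop:factor}}\label{sec:proof}
Take $p$, $c$ and $R$ from Lemma~\ref{lem:taylor} with $m=r+3$. Near $u=0$ we have $1-1/p(u)=c^2u^2(1+O(u))$. This function is therefore the square of a holomorphic function $g$ with $g(0)=0$ and $g'(0)=c$. For small complex $w$ put $s=1-w^2$ and
$$
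\alpha=g^{-1}(w),\qquad\beta=g^{-1}(-w),\qquad\gamma=-\frac{\beta}{1+2\beta}.
$$
These functions are holomorphic in $w$, and $sp(\alpha)=sp(\beta)=1$. Both $\alpha$ and $\gamma$ equal $w/c+O(w^2)$. Since $|\arg w|\le3\pi/8$ on $\Delta$, it follows that
\begin{equation}\label{eq:re}
\Re\alpha\ge|w|/C,\qquad\Re\gamma\ge|w|/C\qquad\text{for $s\in\Delta$ close to $1$.}
\end{equation}

Divide the polynomial $1-sp(u)-sRu^m$, whose coefficients lie in $\cW$, by $(\alpha-u)(u-\beta)$. The coefficients of the quotient $Q_w(u)$ are polynomials in $s,\alpha,\beta,R$, so they are holomorphic in $w$ near $0$. For $w\neq0$ we have $\alpha\ne\beta$, and the remainder is the linear function of $u$ with values $-sR\alpha^m$ at $\alpha$ and $-sR\beta^m$ at $\beta$. Substituting $u=\xi$, we get
$$
1-s\mu=(\alpha-\xi)(\xi-\beta)Q_w(\xi)
+sR\left(\frac{\alpha^m-\beta^m}{\alpha-\beta}(\alpha-\xi)-\alpha^m\right).
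$$
By \eqref{eq:reflect}, $\xi-\beta=(1+2\beta)(1+2\xi)(\gamma-\widetilde\xi)$. Hence, for $s\in\Delta$ close to $1$,
\begin{equation}\label{eq:three}
1-s\mu=(\alpha-\xi)(\gamma-\widetilde\xi)\big(G(w)+D(w)\big),
\end{equation}
where $G(w):=(1+2\beta)(1+2\xi)Q_w(\xi)$ is holomorphic in a disc around $0$, and
$$
D(w):=sR(\gamma-\widetilde\xi)^{-1}
\left(\frac{\alpha^m-\beta^m}{\alpha-\beta}-\alpha^m(\alpha-\xi)^{-1}\right).
$$
By \eqref{eq:resolvent} and \eqref{eq:re}, both inverses have norm at most $C/|w|$. The expression in large brackets thus has norm at most $C|w|^{m-1}$, and
\begin{equation}\label{eq:D}
\|D(w)\|\le C|w|^{m-2}=C|w|^{r+1}.
\end{equation}

Letting $s\uparrow1$ in \eqref{eq:three}, we find $1-\mu=\xi\widetilde\xi\,G(0)$. So the transform of $G(0)$ equals $(1-\widehat\mu(t))/|\widehat\xi(t)|^2$ on $\T\setminus\{0\}$. By \eqref{eq:mu}, this function has positive real part and a positive limit at $0$. Therefore $G(0)\in\cU$. Since $\cU$ is open, it also contains $G(w)$ and $G(w)+D(w)$ for small $w$.

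Applying $\Psi$ to \eqref{eq:three} and using Lemma~\ref{lem:Psi}(ii),(iii), we obtain
$$
\Phi(s)=\alpha(\alpha-\xi)^{-1}\Psi\big(G(w)+D(w)\big).
$$
Put $K(w):=\Psi(G(w))$ and $L(w):=\Psi(G(w)+D(w))-K(w)$. Both are concentrated on $[0,\infty)$. By Lemma~\ref{lem:Psi}(i), $K$ is holomorphic near $0$ and $\|L(w)\|\le C\|D(w)\|$. Together with \eqref{eq:D} this gives \eqref{eq:factor}.\qed

\end{document}
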